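# An exactly solvable localization transition in Floquet Clifford circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate exactly the localization transition of a family of disordered Floquet circuits in every dimension $d\ge2$. The circuits consist of random CNOT gates, blockage sites and arbitrary short-range diagonal gates, which need not be Clifford. The region explored by a local $Z$ operator is distributed exactly as a directed percolation cluster. On the localized side, and at the threshold itself, the strictly local integrals of motion are complete. On the other side, operators spread ballistically and entanglement grows linearly to a volume law, whose coefficient vanishes continuously at the transition. In $d=2$ the critical entanglement is bounded between two powers lying strictly between area and volume. The transition does not coincide with the percolation of unblocked sites. For a second, unoriented ensemble we prove that the ordinary percolation threshold is approached as the local dimension grows, but is never attained.

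---

An isolated quantum system thermalizes only if information about its local initial conditions can escape. Quenched disorder may prevent this, and the transition between the two behaviors is difficult to control. Chandran and Laumann [1] proposed disordered Floquet Clifford circuits as a tractable limit. In their picture, *blockage* sites carry integrals of motion and stop the growth of operators, while the other sites form ergodic puddles. They argued that in $d\ge2$ the circuit delocalizes continuously when the puddles percolate, with an entanglement law between area and volume at the critical point.

Finite puddles certainly confine operators. The converse is not automatic, because contributions arriving along different paths can cancel, and in Ref. [1] it rests on a conjecture and on numerics. Later work proved localization for other ensembles in one dimension [2,3]. In two dimensions, Farshi *et al.* [4] proved that uniformly random Clifford gates spread a given Pauli operator at the speed of light with probability at least $0.44$. Their argument is a sufficient condition for delocalization. It does not locate a transition, and entanglement was treated numerically. Related transitions on sparse graphs have recently been studied in Ref. [5]. To our knowledge, no such transition on a finite-dimensional lattice has been solved.

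In this article we solve one, on both sides of the threshold and at the threshold, with as few as two qubits per site. We take from Ref. [4] the observation that the edge of the light cone meets each gate for the first time and can therefore be compared with directed percolation. In our circuits the edge determines the entire evolution, so the comparison becomes an identity. We then convert this identity into bounds on entanglement at all times.

Directed percolation also describes damage spreading and information loss in irreversible classical dynamics [6–8] and in open random quantum circuits [9]. There the preferred direction is time. Our circuits are closed, unitary and time-periodic, and the preferred direction is spatial.

*The model—* Each site $v=(x,j)\in\mathbb Z^{d-1}\times\mathbb Z$ holds $n\ge2$ qubits. We call $j$ the *level* of $v$. An arrow $(x,j)\to(x',j+1)$ is drawn when

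$$
\begin{cases}|x-x'|_1\le1, & d\ne2,\\ \lfloor (x+j)/2\rfloor=\lfloor (x'+j)/2\rfloor, & d=2.\end{cases}
$$

The second rule is the usual brick-layer pattern. Distances are measured in the maximum norm, so every arrow has length one.

Each site is independently a blockage with probability $p_b<1$. We set $\eta_v=0$ on blockages and $\eta_v=1$ elsewhere. Each arrow $u\to v$ carries an independent, uniformly random binary $n\times n$ matrix $W_{vu}$. If $\eta_u=\eta_v=1$, every nonzero entry of $W_{vu}$ places a CNOT gate from the corresponding qubit of $u$ to the corresponding qubit of $v$.

The gates controlled from even levels commute, and we call their product $C_0$. The odd levels similarly give $C_1$. One period is

$$
U=D\,C_1C_0,\qquad D=\prod_v e^{ih_v},\tag{1}
$$

where $h_v$ is a real function of the $Z$ operators within a fixed distance $r_0$ of $v$. The $h_v$ may be random and may depend on the other disorder. We require only that the joint law of all gates be invariant under translations in $(2\mathbb Z)^d$.

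The circuit is Clifford if $D=1$ or if $D$ consists of CZ gates. For generic fields and Ising couplings it is not. As in Ref. [1], a blockage is touched only by diagonal gates, so its $Z$ operators are conserved.

We write $X^a$ and $Z^b$ for the Pauli operators labeled by finitely supported bit strings $a,b$. All linear algebra on strings is over $\mathbb F_2$. Define

$$
(Na)_v=\sum_{u\to v}\eta_v\eta_uW_{vu}a_u,\qquad M=(1+N_1)(1+N_0),\tag{2}
$$

where $N_0$ and $N_1$ are the parts of $N$ acting on even and odd levels. Up to a phase, $U$ sends the basis state $|z\rangle$ to $|Mz\rangle$. Hence, for every $D$,

$$
Z^b(t)\equiv U^{-t}Z^bU^t=Z^{(M^t)^{T}b}.\tag{3}
$$

Any local statement at a fixed time involves finitely many gates, so state vectors may be understood on a sufficiently large finite lattice.

The *range* $\ell_v$ is the smallest $r$ such that every operator on $v$ stays within distance $r$ of $v$ at all times $t\in\mathbb Z$. Let

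$$
\pi(r)=\max_v\mathbb P(\ell_v>r),\qquad \pi(\infty)=\lim_{r\to\infty}\pi(r).
$$

The results depend on the disorder through

$$
p=(1-p_b)(1-2^{-n}).\tag{4}
$$

The symbols $c,C,\varepsilon$ denote positive constants that may depend on $d,n,p_b,r_0$ and may change from line to line.

*One dimension—* For $d=1$, Eq. (2) is a disordered version of the CNOT chain known as the deterministic Floquet quantum East model [10]. Its evolution factorizes into a part that depends on time and a part that depends on the disorder. The proof uses only the levels, so it holds in every dimension.

**Lemma 1.** *For $t\in\mathbb Z$, the block of $M^t$ from level $j$ to level $j'$ vanishes if $j'<j$. Otherwise it equals the corresponding block of $c_t(j',j)\,N^{j'-j}$, where $c_t(j',j)\in\{0,1\}$ does not depend on the disorder. The coefficient is $0$ if $j'-j>2|t|$, and it is $1$ if $t=\lceil j'/2\rceil-\lfloor j/2\rfloor$.*

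*Proof.* Since $N_0^2=N_1^2=0$, we have $M^{-1}=(1+N_0)(1+N_1)$. Expand the $2|t|$ factors of $M^t$. A term carries level $j$ to level $j'$ when it selects $j'-j$ operators whose indices alternate, starting with the parity of $j$. Every such term acts on level $j$ as $N^{j'-j}$, and $c_t$ counts these terms modulo two.

For the stated value of $t$, the first factor to act is unusable if $j$ is odd, and the last is unusable if $j'$ is odd. Exactly $j'-j$ factors remain, so there is exactly one term. ∎

Let $b$ be supported on one level. By Eq. (3) and Lemma 1, the part of $Z^b(t)$ lying $k$ levels lower is always either trivial or given by $(N^T)^kb$. It takes the latter value when the light cone first arrives. Thus later times never open a route that was closed at first arrival.

In $d=1$, each further level multiplies the string by an independent uniform matrix and must be unblocked. A single-qubit $Z$ therefore travels $k\ge1$ levels with probability exactly $(1-p_b)p^k$. Since $p<1$, it is always confined.

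*Higher dimensions—* In directed site percolation, each site is independently open with probability $p$, and paths follow the arrows through open sites.

**Lemma 2.** *Let $a$ be a fixed string supported on one level. The supports of $N^ka$, $k=1,2,\dots$, have the same joint law as the sets reached in $k$ steps by directed percolation with the parameter (4), started from the unblocked sites in the support of $a$. The same holds for $N^T$ with the arrows reversed.*

*Proof.* Condition on the disorder up to the current level, and let $a'$ be the current string. For different sites $v$ of the next level, the variables $(\eta_v,(W_{vu})_u)$ are independent of each other and of the conditioning.

If $\eta_ua'_u=0$ for all $u\to v$, then $(Na')_v=0$. Otherwise $\sum_uW_{vu}\eta_ua'_u$ is uniform on $\mathbb F_2^n$, however many terms are present. In that case $(Na')_v\neq0$ with probability $p$. This is the update rule of directed percolation. Transposition preserves the uniform law of the matrices, so the argument also applies to $N^T$. ∎

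All destructive interference has thus been absorbed into the factor $1-2^{-n}$.

Let $\theta_k(p)$ be the probability that an open path of $k$ steps leaves a given open site. Let $\theta=\lim_k\theta_k$, and let $p_c$ be the threshold above which $\theta>0$. Reversing the arrows gives an isomorphic graph. In $d=2$, regard each brick as a vertex and each site as a bond between two bricks. Our site problem is then directed *bond* percolation on the square lattice. We use the following known results.

- **(P1)** For $d\ge2$, $0<p_c<3/4$ [11]. For $p<p_c$, $\theta_k\le Ce^{-ck}$ [12,13].
- **(P2)** $\theta(p_c)=0$ [14].
- **(P3)** For $p>p_c$ and any finite subset $I$ of a level, the probability that no infinite open path starts in $I$ is at most $e^{-c|I|}$. See Ref. [13] for $d=2$ and Ref. [15] for $d\ge3$. Requiring the first site to be open only thins $I$ at random and changes $c$.
- **(P4)** For $d=2$ and $p=p_c$, $\theta_k\le k^{-\varepsilon}$. Moreover, a rectangle of width at least $Ck^{1-\varepsilon}$ spanning $k+1$ levels contains an open path of $k$ steps with probability at least $c$ [16].

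**Theorem 1.** *Let $d\ge2$ and $n\ge2$, and let $D$ be arbitrary as in Eq. (1).*

*(a) The set of sites ever touched by a single-qubit $Z$ on an unblocked site is distributed as the directed percolation cluster of an open site, with arrows reversed. If this set is infinite, $Z(t)$ has support at distance at least $2t-1$ for every $t\ge1$.*

*(b) If $p\le p_c$, then almost surely every range is finite, and every conserved quasi-local operator is a norm limit of strictly local integrals of motion. Furthermore $\pi(r)\le Ce^{-cr}$ for $p<p_c$, and $\pi(r)\le Cr^{-\varepsilon}$ for $d=2$, $p=p_c$.*

*(c) If $p>p_c$, then $\pi(\infty)\ge(1-p_b)\theta(p)>0$. As $p\downarrow p_c$, $\pi(\infty)\to0$.*

*Proof.* Part (a) follows from Eq. (3) and Lemmas 1 and 2. It also gives the lower bound in (c).

For the rest we use the estimate

$$
\pi(k+k'+2r_0)\le n\theta_k+n(2k+4r_0+1)^d\,\theta_{k'}\qquad(k,k'\ge1).\tag{5}
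$$

By Lemma 2, the right side bounds the probability that one of the following two conditions fails:

1. $N^k$ annihilates every single-qubit string at $v$.
2. $(N^T)^{k'}$ annihilates every single-qubit string within distance $k+2r_0$ of $v$.

For $D=1$ we have $X^a(t)=X^{M^{-t}a}$, so Lemma 1 shows that these conditions confine all operators on $v$ within the stated distance. We prove the same for general $D$ in the section *Beyond the Clifford limit*.

If $p\le p_c$, send $k'\to\infty$ and then $k\to\infty$ in Eq. (5). By (P1) and (P2), $\pi(\infty)=0$. For $p<p_c$, the choice $k=k'$ gives exponential decay. At the two-dimensional critical point, take $k=\lceil r^{\varepsilon/4}\rceil$ and $k'=r-k-2r_0$, with $\varepsilon$ from (P4). This gives power-law decay.

For fixed $k$ and $k'$, the right side of Eq. (5) is a polynomial in $p$. It can be made arbitrarily small at $p_c$, and hence in a neighborhood of $p_c$. This completes (c).

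Finally, suppose all ranges are finite. The orbit of a local operator $O'$ then spans a finite-dimensional space on which the evolution is isometric. Its infinite-time average therefore exists, is conserved and is strictly local. Averaging does not increase norms and fixes conserved operators. So if a conserved $O$ lies within $\delta$ of $O'$, it also lies within $\delta$ of the average of $O'$. ∎

The transition therefore occurs at

$$
p_b^c=1-\frac{p_c}{1-2^{-n}},\tag{6}
$$

which is positive for all $d,n\ge2$ by (P1). In the whole interval $p_b^c\le p_b<1-p_c$, the unblocked sites percolate, even along directed paths, and yet the circuit is localized.

By Theorem 1(a), the critical exponents of operator spreading are those of directed percolation. In $d=2$, critical clusters of height $k$ have typical width at most $k^{1-\varepsilon}$ [16]. This anisotropic scaling rules out the ordinary percolation class. The published series estimates [17] give $p_c\approx0.6447$, so that $p_b^c\approx0.140$ for $n=2$. They also give $\nu_\parallel\approx1.734$ and $\nu_\perp\approx1.097$, in place of the single exponent $\nu=4/3$.

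*Entanglement after a quench—* We start from a product state whose qubits are independently polarized along $x$, $y$ or $z$, each with probability $1/3$. Let $S_A(t)$ be the entanglement entropy, in bits, of the cube $A=[0,L)^d$ with $L$ even. Let $S(L,t)$ be its average over the circuit and the initial state, and define

$$
s=\limsup_{L\to\infty}\ \sup_{t\ge0}\ S(L,t)/L^d .
$$

**Theorem 2.** *Let $d\ge2$ and $n\ge2$, and let $D$ be arbitrary.*

*(a) If $p<p_c$, then $S(L,t)\le CL^{d-1}$ at all times.*

*(b) If $p>p_c$, then for all $L$ and $t$,*
$$
cL^{d-1}\min(t,L)\le S(L,t)\le CL^{d-1}\min(t,L).
$$

*(c) The density $s$ is zero for $p\le p_c$, is positive for $p>p_c$, and tends to zero as $p\downarrow p_c$.*

*(d) Let $d=2$, $p=p_c$, and let $L$ be large. For $1\le t\le L/16$,*
$$
cLt^{\varepsilon}\le S(L,t)\le CLt^{1-\varepsilon}.
$$
*The lower and upper long-time averages of $S(L,t)$ both lie between $cL^{1+\varepsilon}$ and $CL^{2-\varepsilon}$.*

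*Proof of the upper bounds.* Let $G$ be the set of sites of $A$ whose operators $O$ all have $U^tOU^{-t}$ supported in $A$. These evolved operators generate a copy of the algebra of $n|G|$ qubits inside $A$. The state at time $t$ is pure on this subalgebra, because the initial state is a product. Hence $S_A(t)\le n(|A|-|G|)$.

Supports grow by at most $\kappa=2+2r_0$ per period. At most $2dL^{d-1}$ sites of $A$ lie at any given distance from its complement. Therefore

$$
S(L,t)\le2dn\,L^{d-1}\sum_{0\le r<\min(L,\kappa t)}\pi(r).\tag{7}
$$

In particular $s\le2dn\,\pi(\infty)$. All the upper bounds now follow from Theorem 1. ∎

For the lower bounds, it is not enough that individual operators survive. Many of them must remain linearly independent. For a finite subset $I$ of a level, let $R_k(I)$ be the rank of $N^k$ on strings supported in $I$. Let $q_k(I)$ be the probability that no open path of $k\ge1$ steps starts in $I$.

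Choose $a$ uniformly among the strings supported in $I$. Given the gates, $N^ka=0$ with probability $2^{-R_k(I)}$. On the other hand, each site of $I$ is independently both unblocked and in the support of $a$ with probability $p$. Lemma 2 and Jensen's inequality give

$$
\mathbb E\,2^{-R_k(I)}=q_k(I),\qquad \mathbb E R_k(I)\ge-\log_2q_k(I).\tag{8}
$$

**Lemma 3.** *Let $L\ge16$, let $m$ be the largest power of two not exceeding $L/8$, and let $Q_j=[2m,L-2m)^{d-1}\times\{j\}$. If $t\equiv\tau\pmod{4m}$ with $1\le\tau\le m$, then*
$$
S(L,t)\ge-\tfrac29\,\tau\log_2q_{2\tau}(Q_0).\tag{9}
$$

*Proof.* We first bound the entropy by the rank of a matrix. Let $F$ be the set of qubits initially polarized along $x$ or $y$, and let $V_F$ be the space of strings supported on $F$. Measure every $Z$ at time $t$. Since $U^t$ permutes basis states up to phases, the outcome is uniform on a translate of $\Gamma=M^tV_F$.

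By the Holevo bound [18], $S_A(t)$ is at least the mutual information between the outcomes inside and outside $A$. Writing $1_A$ for restriction to $A$, this mutual information is

$$
\dim 1_A\Gamma+\dim1_{A^c}\Gamma-\dim\Gamma=\dim\Gamma-\dim\{w\in\Gamma:1_Aw\in\Gamma\}.
$$

Put $K=M^{-t}1_AM^t$, and let $K[J,J']$ denote its submatrix with rows $J$ and columns $J'$. For $w=M^ta$, the condition $1_Aw\in\Gamma$ says that $Ka\in V_F$. Thus

$$
S_A(t)\ge\operatorname{rank}K[F^c,F].
$$

Next we average over $F$. Fix disjoint sets of qubits $J$ and $J'$, and choose a maximal independent set of rows of $K[J,J']$. On average one third of these rows lie in $F^c$. Choose a maximal independent set of columns for the retained rows. Because $J\cap J'=\emptyset$, on average two thirds of these columns lie in $F$. Hence

$$
\mathbb E_F\,S_A(t)\ge\tfrac29\operatorname{rank}K[J,J'].\tag{10}
$$

Now let $J$ consist of the qubits of $A$ on levels $0\le j<2m$. Let $J'$ consist of the qubits of $Q_j$ for $j=-2\tau,-2\tau+2,\dots,-2$. Since $M^{-t}$ never lowers the level,

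$$
K[J,J']=M^{-t}[J,J]\;M^t[J,J'].
$$

The first factor is triangular with unit diagonal, so it does not affect the rank.

Write $M=1+E$, where $E$ raises the level by at least one. Since $4m$ is a power of two, $M^{4m}=1+E^{4m}$. Levels in $J$ and $J'$ differ by less than $4m$, so $M^t[J,J']=M^\tau[J,J']$.

Keep only the rows on levels $0,2,\dots,2\tau-2$, and pair column level $j$ with row level $j+2\tau$. By Lemma 1, the resulting matrix is block triangular, with diagonal blocks $N^{2\tau}$ acting on $Q_j$. Their images lie inside $A$ because $2\tau\le2m$. Consequently

$$
\operatorname{rank}K[J,J']\ge\sum_jR_{2\tau}(Q_j).
$$

There are $\tau$ terms, all with the same law. Equations (8) and (10) finish the proof. ∎

*Proof of the lower bounds in Theorem 2.* The side of $Q_0$ is at least $L/2$, and $m>L/16$. For $p>p_c$, (P3) gives $-\log_2q_{2\tau}(Q_0)\ge cL^{d-1}$. Lemma 3 then proves (b) for $1\le t\le L/16$.

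For $t>L/16$, let $L'$ be the smallest multiple of $L$ with $L'\ge16t$, so that $L'<32t$. Tile the cube of side $L'$ by translates of $A$. Subadditivity of entropy and translation invariance give

$$
S(L,t)\ge(L/L')^dS(L',t)\ge c\,L^d\,t/L'\ge cL^d/32 .
$$

This proves (b), and also the positivity in (c).

For (d), let $\tau\le m$ and divide $Q_0$ into at least $cL/\tau^{1-\varepsilon}$ disjoint intervals of the width specified in (P4) for $k=2\tau$. The rectangles above these intervals are crossed independently, each with probability at least $c$. Therefore

$$
-\log_2q_{2\tau}(Q_0)\ge cL/\tau^{1-\varepsilon},
$$

and Lemma 3 gives $S(L,t)\ge cL\tau^\varepsilon$. Taking $\tau=t$ proves the growth bound. The residues $m/2<\tau\le m$ account for one eighth of all times, which proves the bound on the long-time average. ∎

The delocalized phase is not fully ergodic when $p_b>0$. A blocked qubit initially polarized along $z$ never becomes entangled, so $s\le n(1-p_b/3)$. For $D=1$ we can identify everything that fails to relax.

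**Proposition 3.** *Let $D=1$. For almost every circuit, each Pauli string either stays in a finite region or has weight tending to infinity as $t\to\infty$. Consequently, for any fixed finite region, the reduced state contains only strings of the first kind, with probability tending to one over the initial state.*

*Proof.* Call a bit string *dying* if some power of $N$ annihilates it, and *surviving* otherwise. Dying strings form a subspace, and by Lemma 1 their orbits are confined.

Let $a$ be surviving, and evolve it by the alternating half-steps $1+N_0$ and $1+N_1$. The lowest level with a surviving component never changes, since it receives only dying contributions. Let $j_*$ be the highest such level.

If the next half-step has the parity of $j_*$, then $j_*$ rises by one. The same is then true at every later half-step. If it has the other parity, then $j_*$ either drops, or stays and has the right parity for the following half-step. Only finitely many drops are possible.

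From some moment on, therefore, $j_*$ rises at every half-step. Let $f$ be the component on level $j_*$ at that moment. The dying components above it stay in a finite region. After $k$ further half-steps, with $k$ large, the leading component is thus exactly $N^kf$.

A directed percolation process with a bounded number of occupied sites dies at the next step with probability bounded away from zero. So it almost surely either dies or has size tending to infinity. By Lemma 2, this holds simultaneously for the countably many single-level strings $f$. Hence the weight of $X^a(t)$ diverges.

The same argument with $N^T$ applies to $Z^b(t)$, and the weight of $X^aZ^b(t)$ is at least that of either factor. Finally, a Pauli string of weight $w$ has nonzero expectation in the initial state with probability $3^{-w}$, and a finite region supports finitely many strings. ∎

*Unoriented circuits—* We now ask how much of the original percolation picture holds without a preferred direction. Give each site of $\mathbb Z^d$ one register of $n$ qubits facing each of its $2d$ neighbors, and choose blockages as before. A period has two layers. The first applies an independent, uniformly random Clifford gate to the $2dn$ qubits of each unblocked site. The second swaps the facing registers on each bond whose ends are both unblocked.

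Let $p_s$ be the ordinary site percolation threshold of $\mathbb Z^d$. Let $\delta_n>0$ be the probability that a site gate is a tensor product over its $2d$ registers.

**Theorem 4.** *If $(1-p_b)(1-\delta_n)<p_s$, then almost surely every local operator stays in a finite region. If $(1-p_b)(1-4^{-n})>p_s$, then a given single-site Pauli operator visits infinitely many sites with positive probability.*

*Proof.* Call a site *transmitting* if it is unblocked and its gate is not such a tensor product. Join two registers if they are swapped with each other or belong to the same transmitting site. The circuit factorizes over the resulting components. Each component either has at most two registers, or consists of a cluster of transmitting sites together with some registers facing it. Under the first hypothesis, all these clusters are finite.

For the second claim, follow $U^tPU^{-t}$ for a Pauli operator $P$ on an unblocked origin. When the string first reaches a site $v$, the gate there has not yet affected it. The output is therefore a uniform non-identity Pauli operator on $v$, independent of the history.

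Generate this output by drawing a uniform Pauli operator and redrawing if it is the identity. Mark the registers on which the first draw is nontrivial. The marks are independent, each has probability $1-4^{-n}$, and the true output is nontrivial on every marked register.

At this moment, test each previously untested neighbor $u$ of $v$, breaking ties between simultaneously reached sites in a fixed order. The test succeeds if $u$ is unblocked and the register of $v$ facing $u$ is marked. The blockage variable of $u$ has not influenced the string before this test. Thus the tests are independent, with success probability $(1-p_b)(1-4^{-n})$.

Every site that passes is reached in the next swap layer, and every neighbor of a reached site, other than the origin, is tested. Assign independent outcomes to the sites never tested. The visited set then contains the cluster of the origin in supercritical site percolation. ∎

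Any transition of this ensemble therefore lies in the window

$$
1-\frac{p_s}{1-4^{-n}}\le p_b\le1-\frac{p_s}{1-\delta_n}<1-p_s .
$$

The puddle threshold $1-p_s$ is missed at every finite $n$ and is approached with error $O(4^{-n})$.

*Beyond the Clifford limit—* We return to the circuits (1). The evolution of $Z$ operators and the entropy bounds (7) and (9) were derived for arbitrary $D$. It remains to prove Eq. (5) in the same generality.

Assume conditions 1 and 2 in the proof of Theorem 1. By Eq. (3) and Lemma 1, the $Z$ operators on $v$ stay within distance $k'$ of $v$. Let $e$ be a single-qubit string at $v$. For $t>0$, direct evaluation on a basis state gives

$$
U^tX^eU^{-t}|z\rangle=e^{i\Phi(z)}\,|z+M^te\rangle,
$$

where

$$
\Phi(z)=\sum_{\sigma=1}^t\sum_w\Big[h_w(M^{\sigma-t}z+M^\sigma e)-h_w(M^{\sigma-t}z)\Big].
$$

For $t<0$, the sum runs over $t<\sigma\le0$ and has the opposite sign.

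By condition 1 and Lemma 1, every $M^\sigma e$ is supported within distance $k$ of $v$. Only terms with $w$ within distance $k+r_0$ of $v$ can therefore contribute. These terms read bits of $M^{\sigma-t}z$ within distance $k+2r_0$ of $v$. By condition 2 and Lemma 1, each such bit depends only on bits of $z$ within a further distance $k'$.

Thus $U^tX^eU^{-t}$ is supported within distance $k+k'+2r_0$ of $v$, uniformly in $t$. The $X$ and $Z$ operators generate all operators on $v$, so Eq. (5) follows. This completes the proofs of Theorems 1 and 2. In particular, diagonal interactions of any strength and any finite range leave the threshold (6) exactly in place.

*Conclusion—* We have proved, for an explicit family of circuits in every $d\ge2$, the phase structure anticipated in Ref. [1]. There is a strictly localized phase, a delocalized phase with volume-law entanglement, and a continuous transition between them. In $d=2$ the critical entanglement lies between area and volume. The geometry of the blockages, however, fixes neither the threshold nor the universality class.

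Three questions are not settled here. We have not determined the critical behavior of the unoriented ensemble or of the particular two-gate ensemble of Ref. [1]. The exponents in Theorem 2(d) are bounds, and the exact value may require the multi-trajectory observables of Ref. [8]. Finally, our stability result covers diagonal perturbations only. Generic perturbations are expected to destabilize localization in $d\ge2$ through avalanches [19].
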